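# Constraints on Extra Dimensions from the Particle That Reheats the Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmological bounds on large extra dimensions are usually relaxed by letting a long-lived particle reheat the Universe to only a few MeV. We show that such a particle, if it lives on the brane and was once relativistic, fuses in pairs into Kaluza-Klein gravitons. We derive a lower bound on their abundance which holds for any earlier expansion history with $P\le\rho$, and compare it with nucleosynthesis. Suppose the particle is lighter than 1 TeV and its quanta once had energies above 36 GeV. Then $M_D>4200,\ 520,\ 120,\ 44,\ 19,\ 10$ TeV for $n=2,\dots,7$, at every allowed reheating temperature. These values exceed the neutron star and LHC limits by factors of about 2 to 13. An energy of 15 GeV is enough to pass those limits for all six values of $n$, and 3 GeV is enough for $n\le5$.

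## 1 Introduction

The weak scale lies sixteen orders of magnitude below the reduced Planck mass $M_{pl}=2.435\times10^{18}$ GeV. In the ADD scenario [1] this gap is a volume effect. Matter is confined to a brane, gravity spreads over $n$ flat dimensions of radius $R$, and

$$M_{pl}^2=R^nM_D^{n+2}.\tag{1}$$

The scenario addresses the hierarchy problem only if the fundamental scale $M_D$ is near a TeV.

Uehara's review [2] found $M_D>1100,\ 19,\ 2.3,\ 1.1,\ 1.1,\ 1.2$ TeV for $n=2,\dots,7$, and concluded that $n\ge4$ remained viable. The limits for $n\ge4$ have since risen, but they are still below 10 TeV. Cosmology has contributed little there, because a plasma at a few MeV reaches only the light part of the Kaluza-Klein (KK) tower.

A low reheating temperature, however, needs a long-lived particle that stores the energy of the Universe until the last moment. We call it the reheaton $\phi$. Its quanta can be much more energetic than the plasma, and they have a whole Hubble time in which to collide. This paper derives the resulting bound on $M_D$. Like every cosmological bound it is conditional, and the conditions are listed in section 4.1.

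Sections 2 and 3 collect the existing limits. Section 4 derives the new one, and section 5 compares them.

**Normalizations of the fundamental scale differ in the literature. We use Eq. (1), which is that of Ref. [3] and of the LHC experiments, and we say so whenever a quoted number is not converted.**

## 2 Constraints from Collider Experiments

The number of spin-2 KK modes with mass between $\mu$ and $\mu+d\mu$ is [3]

$$dN=S_{n-1}\frac{M_{pl}^2}{M_D^{n+2}}\,\mu^{n-1}d\mu,\qquad S_{n-1}=\frac{2\pi^{n/2}}{\Gamma(n/2)}.\tag{2}$$

Each mode couples to brane matter through $-G_{\alpha\beta}T^{\alpha\beta}/M_{pl}$.

From monojet events ATLAS obtains $M_D>11.2,\ 8.5,\ 7.1,\ 6.4,\ 5.9$ TeV for $n=2,\dots,6$ [4]. CMS obtains 5.2 TeV for $n=7$ [5]. Searches for virtual exchange constrain a cutoff scale rather than $M_D$, so we do not list them.

## 3 Constraints from Astrophysical and Cosmological Considerations

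### 3.1 Supernovae and Neutron Stars

The strongest stellar limit comes from the heating of old neutron stars by trapped gravitons. Hannestad and Raffelt [6] find, in our normalization, $M_D\gtrsim1760,\ 77,\ 9.4,\ 2.1$ TeV for $n=2,\dots,5$. The cooling limits, recently updated in Ref. [7], are weaker but do not depend on how the gravitons decay.

### 3.2 Thermal Relic Gravitons

Hall and Smith [8] computed the fusion of plasma particles into KK gravitons and compared their decays with the diffuse gamma rays. Hannestad [9] added the plasma present before reheating ends. For $T_{RH}=0.7$ MeV and a maximum temperature of 1 GeV he found $167,\ 21.7,\ 4.75,\ 1.55$ TeV for $n=2,\dots,5$, in his normalization. The thermal argument has recently been applied to the dark dimension [10].

The floor on the reheating temperature has also risen. Define $T_{RH}$ by $\Gamma=3H(T_{RH})$, where $\Gamma$ is the reheaton width and $H(T)$ is the Hubble rate of a radiation-dominated universe. Barbieri et al. [11] obtain

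$$T_{RH}>5.96\ {\rm MeV}\quad(95\%\ {\rm CL})\tag{3}$$

for electromagnetic decays, and note that hadronic decays strengthen the limit.

### 3.3 Inflaton Decay

The work closest to ours is that of Allahverdi, Bird, Groot Nibbelink and Pospelov [12]. They observed that a heavy inflaton radiates heavy KK modes when it decays, and that these modes later destroy light elements. For a 1 TeV inflaton their limits, converted to Eq. (1), are about $16,\ 7,\ 4,\ 3,\ 2$ TeV for $n=2,\dots,6$.

We take from them the idea of testing non-thermal heavy gravitons against nucleosynthesis. Our production process is different. It is the fusion of two reheatons, with the same vertex as in Ref. [8]. The four-dimensional analogue, inflaton annihilation into massless gravitons, was studied in Ref. [13].

## 4 Constraints from Reheaton Pair Fusion

### 4.1 Assumptions

We take toroidal extra dimensions of fixed size, with KK gravitons that decay on our brane, as in Refs. [6, 8, 9, 12]. The reheaton is a real brane scalar of mass $m\le1$ TeV, which decays to Standard Model particles. Its number density is $n_\phi$, and its momentum distribution is isotropic. We assume the following.

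**(a) The reheaton dominates before it decays.** At some time $t_1$ the Universe contains radiation and reheatons with momenta below $m/3$, and

$$\eta\equiv\frac{m\,n_\phi(t_1)}{\rho_1}\ge0.9,\qquad H_1\ge10\,\Gamma.$$

Here $\rho_1=3M_{pl}^2H_1^2$ is the total density. The decay of $\phi$ is the last release of entropy. This is the setting in which Eq. (3) is derived.

**(b) The reheaton was once relativistic.** At some earlier time $t_0$ its quanta had energies of at least $\sqrt2\,m_*$, where $m_*\ge m$. They then stream freely until $t_1$. Section 4.4 treats self-interactions.

**(c) The expansion is standard.** Between $t_0$ and $t_1$ the flat Friedmann equation holds, and the total pressure obeys $P\le\rho$.

Nothing is assumed about the plasma temperature or about what dominates before $t_1$.

Assumption (b) is natural in this scenario. A brane density below $M_D^4$ gives $H\lesssim M_D^2/M_{pl}$, so Hubble friction cannot hold a GeV-scale field away from its minimum [14]. One therefore expects a heavy brane particle to come from decays, collisions or a phase transition.

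### 4.2 Fusion Rate

Consider $\phi\phi\to G$ for one spin-2 mode of mass $\mu$. In its rest frame the reheatons have momenta $\pm\mathbf q$, with $q^2=\mu^2/4-m^2$. The polarization tensors are spatial and traceless, so $|\mathcal M|=2|\epsilon^{ij}q_iq_j|/M_{pl}$. A coupling of $\phi^2$ to the curvature scalar does not contribute. The sum over five polarizations gives

$$\sum|\mathcal M|^2=\frac{4}{M_{pl}^2}\cdot\frac23q^4=\frac{(\mu^2-4m^2)^2}{6M_{pl}^2}.\tag{4}$$

The number of gravitons made per unit volume and time is then

$$\gamma_\mu=\frac12\int\frac{d^3p_1\,d^3p_2\,f_1f_2}{(2\pi)^6\,4E_1E_2}\,2\pi\delta(s-\mu^2)\sum|\mathcal M|^2
=\frac{\pi(\mu^2-4m^2)^2}{24M_{pl}^2}\,n_\phi^2\left\langle\frac{\delta(s-\mu^2)}{E_1E_2}\right\rangle.\tag{5}$$

The brackets denote the average over pairs. The comoving number of gravitons is $N_\mu=\int d\ln a\;a^3\gamma_\mu/H$.

The expansion history enters only through $n_\phi/H$. Energy conservation and (c) give

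$$\frac{d(\rho a^6)}{d\ln a}=3(\rho-P)a^6\ge0,$$

so $a^3H$ never decreases. We count only the quanta that survive until $t_1$, which can only lower the rate. Their comoving number $N_1=a^3n_\phi$ is constant. Hence at all times between $t_0$ and $t_1$,

$$\frac{n_\phi}{H}\ge K\equiv\frac{n_\phi(t_1)}{H_1}=\frac{3\eta M_{pl}^2H_1}{m}.\tag{6}$$

Inserting this in Eq. (5),

$$N_\mu\ge\frac{\pi N_1K}{24M_{pl}^2}\,w(\mu),\qquad
w(\mu)=(\mu^2-4m^2)^2\left\langle\int d\ln a\,\frac{\delta(s-\mu^2)}{E_1E_2}\right\rangle.\tag{7}$$

### 4.3 Redshift through the Kaluza-Klein Tower

Follow a pair with fixed comoving momenta. Let $\mathbf v_1,\mathbf v_2$ be the velocities and $c$ the cosine of the angle between them, which stays constant. We have $s=2m^2+2E_1E_2-2p_1p_2c$ and $p_i\propto1/a$. Therefore

$$\frac{ds}{d\ln a}=-2E_1E_2|\mathbf v_1-\mathbf v_2|^2.\tag{8}$$

The invariant mass falls monotonically, and the pair crosses each KK level in its range exactly once. No coincidence between $m$ and the spectrum is needed.

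We now use the kinematic identity

$$s(s-4m^2)=4E_1^2E_2^2\left(|\mathbf v_1-\mathbf v_2|^2-|\mathbf v_1\times\mathbf v_2|^2\right).$$

With it, a pair that crosses the level contributes to $w$ the amount

$$\frac{(\mu^2-4m^2)^2}{2E_1^2E_2^2|\mathbf v_1-\mathbf v_2|^2}
=2\beta^2\left(1-\frac{|\mathbf v_1\times\mathbf v_2|^2}{|\mathbf v_1-\mathbf v_2|^2}\right)\ge\beta^2(1-c),\tag{9}$$

where $\beta^2=1-4m^2/\mu^2$. The inequality holds because $|\mathbf v_1-\mathbf v_2|^2\ge2v_1v_2(1-c)$, so the ratio in the bracket is at most $v_1v_2(1+c)/2\le(1+c)/2$.

Next we find which pairs cross. We keep only the modes with

$$\mu=2m_*y,\qquad \sqrt{10}/3<y<\sqrt2.\tag{10}$$

At $t_1$ every pair has $s\le40m^2/9<\mu^2$, by (a). At $t_0$ every momentum is at least $p_0=(2m_*^2-m^2)^{1/2}$, by (b). Since $E_1E_2\ge m^2+p_1p_2$, at that time

$$s-4m^2\ge2p_0^2(1-c).$$

The pair therefore crosses whenever $1-c>2r$, where $r=q^2/p_0^2<1$. Averaging Eq. (9) over the uniform distribution of $c$ gives

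$$w\ge\frac{\beta^2}{2}\int_{2r}^{2}x\,dx=\beta^2(1-r^2).\tag{11}$$

Finally we remove the dependence on $m$. From $1-r=m_*^2(2-y^2)/p_0^2$ and $\beta^2=q^2/(m_*^2y^2)$,

$$\frac{\beta^2(1-r^2)}{m^2}=\frac{2-y^2}{y^2}\,\frac{r(1+r)}{m^2}.$$

At fixed $y$ and $m_*$, both $r$ and $1/m^2$ decrease as $m$ grows. The minimum is thus at $m=m_*$, where $r=y^2-1$. We obtain

$$\frac{w}{m^2}\ge\frac{(y^2-1)(2-y^2)}{m_*^2}.\tag{12}$$

This holds for each discrete mode separately. Summing with Eq. (2),

$$\sum_{\rm modes}\frac{\mu\,w}{m^2}\ge2^{n+1}S_{n-1}I_n\frac{M_{pl}^2\,m_*^{n-1}}{M_D^{n+2}},\tag{13}$$

where

$$I_n=\int_{\sqrt{10}/3}^{\sqrt2}y^n(y^2-1)(2-y^2)\,dy=\left[-\frac{y^{n+5}}{n+5}+\frac{3y^{n+3}}{n+3}-\frac{2y^{n+1}}{n+1}\right]_{\sqrt{10}/3}^{\sqrt2}.$$

The sum may be replaced by an integral because $\mu R>40$ at every limit in Table 2, and $\mu R$ is larger still in the excluded region.

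| $n$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $I_n$ | 0.0988 | 0.1219 | 0.1512 | 0.1884 | 0.2358 | 0.2965 |
| $c_n=\pi\,2^{n-2}S_{n-1}I_n$ | 1.95 | 9.63 | 37.5 | 124.6 | 367 | 986 |

*Table 1: Coefficients of the graviton abundance.*

### 4.4 Self-Interacting Reheatons

Collisions among reheatons invalidate Eq. (8), but they hardly change the result. To show this we take $m=m_*$ and replace (b) by three conditions:

- The mean energy $\bar E$ is at least $\sqrt2\,m$ at $t_0$.
- The comoving number $a^3n_\phi$ does not increase.
- Nothing except the expansion lowers $\bar E$.

The isotropic distribution may otherwise evolve in any way, provided the spread of $s$ covers many KK levels. Equation (6) still holds, and $a^3n_\phi\ge N_1$.

Summing Eq. (5) over the tower gives

$$\sum\mu\gamma_\mu=\frac{\pi S_{n-1}n_\phi^2}{48M_D^{n+2}}\left\langle\frac{F(s)}{E_1E_2}\right\rangle,\qquad F(s)=s^{(n-1)/2}(s-4m^2)^2.\tag{14}$$

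Define $Q(u)=F(2m^2+2u)/u$. Then $F$ is convex for $s\ge4m^2$, and $Q$ is convex for $u\ge m^2$. For $n\ge3$ each is a product of non-negative, increasing, convex functions. For $n=2$, set $m=1$ and $g=(u-1)^2/u$, so that $Q\propto g\sqrt{1+u}$. Then

$$s^{3/2}F''=2s^2+2s(s-4)-\tfrac14(s-4)^2>0,$$

$$\left(g\sqrt{1+u}\right)''=\frac{2\sqrt{1+u}}{u^3}+\frac{g'}{\sqrt{1+u}}-\frac{g}{4(1+u)^{3/2}}>0,$$

where the last step uses $g'\ge g/u$.

The angular average of $s$ is $2m^2+2E_1E_2$. Applying Jensen's inequality first to the angles and then to the energies,

$$\langle F(s)/E_1E_2\rangle\ge\langle Q(E_1E_2)\rangle\ge Q(\bar E^2).$$

The gas cools no faster than $d\bar E/d\ln a\ge-\langle p^2/E\rangle\ge-(\bar E^2-m^2)/\bar E$. Between $t_0$ and $t_1$, the variable $v=\bar E^2/m^2$ falls from at least 2 to at most $10/9$. Hence

$$\int d\ln a\;Q(\bar E^2)\ge2m^{n+1}L_n,\qquad L_n=\int_{10/9}^{2}\left(1-\frac1v\right)(2+2v)^{(n-1)/2}dv.\tag{15}$$

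Comparison with Eqs. (7) and (13) shows that the only change is $2^{n+1}I_n\to L_n$.

The weight $1-1/v$ has integral 0.301, and the mean of $v$ under this weight is 1.640. Thus $L_n\ge0.301\times5.28^{(n-1)/2}$ for $n\ge3$, by Jensen's inequality. For $n=2$, the smallest value of the square root gives $L_2\ge0.618$. It follows that

$$\frac{L_n}{2^{n+1}I_n}\ge0.78,\ 0.81,\ 0.75,\ 0.69,\ 0.63,\ 0.58\qquad(n=2,\dots,7).$$

The limits on $M_D$ below are therefore lowered by at most 6%. To use them in this case we also require $m\ge2$ GeV and reheaton energies below 1.5 TeV. All the gravitons then lie in the mass range of section 4.6.

### 4.5 Entropy Release

The decay of $\phi$ dilutes the gravitons, so we need an upper bound on the final comoving entropy $\mathcal S$. The argument is a version of the standard calculation [15], with the number of degrees of freedom $g_*$ held constant during the decay.

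After $t_1$ the pressure is non-negative, so $\rho a^3\le\rho_1a_1^3$. The Friedmann equation then gives

$$a\le a_1\left[1+\tfrac32H_1(t-t_1)\right]^{2/3}.$$

An energy $dE$ released at scale factor $a$ adds $a\,dE$ to $\rho_{\rm rad}a^4$. The total energy available, including the radiation already present, is at most $\rho_1a_1^3$. The mean remaining lifetime of a reheaton is at most $\kappa/\Gamma$, where $\kappa=\sqrt{10}/3$ accounts for time dilation. The bound on $a$ is concave in $t$, so

$$\rho_{\rm rad}a^4\le\rho_1a_1^4\left(1+\frac{3\kappa H_1}{2\Gamma}\right)^{2/3}.$$

The entropy is $\mathcal S=\frac43(\pi^2g_*/30)^{1/4}(\rho_{\rm rad}a^4)^{3/4}$. The definition of $T_{RH}$ reads $(\pi^2g_*/30)\,T_{RH}^4=\rho_1(\Gamma/3H_1)^2$. Combining these, and using $H_1\ge10\,\Gamma$,

$$\mathcal S\le\frac43\left(\frac{\Gamma}{3H_1}+\frac\kappa2\right)^{1/2}\frac{\rho_1a_1^3}{T_{RH}}\le\frac{\rho_1a_1^3}{T_{RH}}.\tag{16}$$

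Thus $N_1/\mathcal S\ge\eta T_{RH}/m$.

Let $\zeta=\sum\mu N_\mu/\mathcal S$ be the graviton rest energy per unit entropy. Equations (6), (7), (13) and (16) give our main formula,

$$\boxed{\ \zeta\ \ge\ c_n\,\eta^2\,T_{RH}\,H_1M_{pl}^2\,\frac{m_*^{n-1}}{M_D^{n+2}}\ }\tag{17}$$

For $g_*\ge10.75$ we have $H_1\ge10\,\Gamma\ge32.57\,T_{RH}^2/M_{pl}$. The lower bound therefore grows at least as $T_{RH}^3$, and it is weakest at the floor (3).

Emission during the decay itself gives only $\zeta\sim T_{RH}(m/M_D)^{n+2}$ [12]. Fusion is larger by a factor of order $M_{pl}T_{RH}^2/m^3$, which explains the improvement.

### 4.6 Light Element Abundances

A KK graviton has lifetime [3, 16]

$$\tau=\frac{80\pi M_{pl}^2}{\mathcal N\mu^3}=\frac{9.8\times10^{14}\ {\rm s}}{\mathcal N}\left(\frac{\rm GeV}{\mu}\right)^3.\tag{18}$$

Here $\mathcal N$ counts 1 per light gauge boson, $1/4$ per light Weyl fermion and $1/12$ per light real scalar. It rises from about 15 at 4 GeV to 23.6 above the top threshold. More than 70% of the decays are hadronic.

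For $2\le m_*/{\rm GeV}\le25$, the modes (10) have lifetimes between $10^8$ s and $10^{12}$ s. In this range we use the same nucleosynthesis limit as Ref. [12], which is based on Ref. [17]:

$$\zeta<2\times10^{-12}\ {\rm GeV}.\tag{19}$$

This is conservative today. At $10^8$ s the $^3$He/D ratio already limits electromagnetic decays to $\zeta<3\times10^{-13}$ GeV [18]. For $\tau\gtrsim10^{11}$ s the CMB anisotropies are more restrictive than nucleosynthesis [19].

For $m_*$ up to 1 TeV the modes are lighter than 3 TeV and live longer than $10^3$ s. The exclusion curves for hadronic decays in Ref. [20] lie below Eq. (19) over this range, so we keep the same value. Only the last two rows of Table 2 use this extension.

With $\eta=0.9$, $H_1=10\,\Gamma$ and $T_{RH}=5.96$ MeV, we have $\eta^2T_{RH}H_1M_{pl}^2=1.36\times10^{13}\ {\rm GeV}^4$. Equations (17) and (19) then give

$$M_D^{n+2}>6.8\times10^{24}\ {\rm GeV}^3\times c_n\,m_*^{n-1}.\tag{20}$$

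For example, $n=4$ and $m_*=10$ GeV give $M_D^6>2.55\times10^{29}\ {\rm GeV}^6$, or $M_D>79$ TeV. The graviton masses used are below 2.9 TeV, and hence below the collider limit on $M_D$, as the effective theory requires.

| $m_*$ | $n=2$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| 2 GeV | 2200 | 190 | 35 | 10 | 4.1 | 1.9 |
| 10 GeV | 3300 | 360 | 79 | 26 | 11 | 5.7 |
| 25 GeV | 4200 | 520 | 120 | 44 | 19 | 10 |
| 100 GeV | 6000 | 910 | 250 | 97 | 47 | 26 |
| 1 TeV | 10000 | 2300 | 790 | 360 | 190 | 120 |

*Table 2: Lower bounds on $M_D$ in TeV, rounded down.*

The bound increases with $m_*$. A row therefore also applies to a reheaton heavier than its $m_*$, up to 1 TeV, provided the quanta once had momenta above their mass.

The numbers depend only weakly on the inputs.

- A factor of 10 in Eq. (19) changes $M_D$ by a factor 1.8 for $n=2$ and 1.3 for $n=7$.
- Lowering $T_{RH}$ to 4 MeV reduces $M_D$ by 26% for $n=2$ and 13% for $n=7$.
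- If only a fraction $f$ of the quanta satisfies (b), then $\eta$ is replaced by $f\eta$.
- For a Majorana reheaton, the spin-averaged form of Eq. (4) is multiplied by $\frac34(1+8m^2/3\mu^2)/\beta^2\ge\frac34$ [16]. This lowers $M_D$ by at most 7%.

### 4.7 Would an Updated Thermal Bound Be Stronger?

It is fair to update Ref. [9] as well. At fixed maximum temperature its yield scales as $T_{RH}^7/M_D^{n+2}$. Rescaling to Eq. (3) gives roughly $7000,\ 440,\ 58,\ 13$ TeV for $n=2,\dots,5$, which is comparable to the upper rows of Table 2.

Those numbers, however, require the plasma to have reached 1 GeV while the non-relativistic reheaton dominated. Table 2 does not require this.

If it did happen, we may choose $t_1$ at that time. During reheaton domination $\rho_{\rm rad}=\frac25(\Gamma/H)\rho$, so

$$H_1\ge\tfrac5{18}\,\Gamma\,(T/T_{RH})^4>2\times10^8\,\Gamma.$$

Equation (17) then raises Table 2 by a factor $(2\times10^7)^{1/(n+2)}$. Even the first row becomes at least eight times the rescaled thermal limit for each $n\le5$. For the same history, fusion gives the stronger bound.

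### 4.8 Can the Bound Be Avoided?

The bound can be avoided by giving up one of its assumptions. We make no claim in the following cases.

- The reheaton is a bulk field, as preferred in Ref. [12]. A brane reheaton produced by the decay of a bulk inflaton is covered if it satisfies (a)–(c).
- The reheaton is a condensate that was always cold. It radiates at the single frequency $2m$, and generically misses the discrete KK levels.
- Its quanta never reached 3 GeV, its mass exceeds 1 TeV, or it never dominates as in (a).
- The gravitons decay invisibly, or the geometry has a large mass gap [21]. Either possibility also removes the neutron star heating limit.

## 5 Summary

A brane particle that reheats the Universe emits KK gravitons while it slows down, and its own decay dilutes them only to the level of Eq. (17). The derivation rests on two facts. The ratio $n_\phi/H$ can only have been larger in the past, and the redshift carries reheaton pairs through the KK levels. Table 3 compares the outcome with earlier limits.

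| $n$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| Review [2], as published | 1100 | 19 | 2.3 | 1.1 | 1.1 | 1.2 |
| Neutron stars [6] or LHC [4, 5] | 1760 | 77 | 9.4 | 6.4 | 5.9 | 5.2 |
| This work, $m_*=10$ GeV | **3300** | **360** | **79** | **26** | **11** | **5.7** |
| This work, $m_*=25$ GeV | **4200** | **520** | **120** | **44** | **19** | **10** |
| This work, $m_*=100$ GeV | **6000** | **910** | **250** | **97** | **47** | **26** |

*Table 3: Lower bounds on $M_D$ in TeV. The last three rows assume the conditions of section 4.1.*

The collider and stellar limits keep their value, because they do not depend on cosmology. The LHC also remains stronger for $n=6,7$ when $m_*$ is only a few GeV.

Within the class of cosmologies treated here, a weak-scale reheaton forces $M_D$ above 26 TeV for every $n\le7$, and above 250 TeV for $n=4$. The TeV-scale window at $n\ge4$ that Ref. [2] left open is then closed, however low the allowed reheating temperature is chosen.
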